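\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mat}{\mathbb M}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\RK}{\mathrm{RK}}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Cred}{\mathrm C^*_{\mathrm r}}
\newcommand{\Cont}{\mathrm C}
\newcommand{\Hil}{\mathcal H}
\newcommand{\UHF}{\mathcal Q}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
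\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Obstructions to matricial stability from finite cyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is matricially stable if its finite-dimensional approximate unitary representations are close to representations in the operator norm. Dadarlat showed for a large class of groups that rational cohomology in positive even degree rules this out. Building the Dirac morphism from finite cyclic subgroups, we show that the same is true for the cohomology of the centraliser of any element of finite order. We also show that no infinite linear group with property~(T) is matricially stable. It follows that $\SL_n(\Z)$ is matricially stable only for $n\le2$, that the mapping class group of a closed surface is so only in genus at most one, and that $\Aut(F_n)$ and $\Out(F_n)$ are not even weakly matricially stable for $n\ge5$.
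\end{abstract}

\maketitle

\section{Introduction}

Voiculescu proved that almost commuting unitary matrices need not be close to commuting ones (see~\cite{Voi83}). This result has two ingredients. One is a supply of almost commuting matrices. The other, isolated by Exel and Loring~\cite{EL}, is an integer invariant that vanishes for commuting matrices and survives small perturbations.

The same question may be asked for any countable group~$\Gamma$ in place of~$\Z^2$. An \emph{asymptotic representation} of~$\Gamma$ is a sequence of maps $\varphi_k\colon\Gamma\to\mathrm U(d_k)$ with $\|\varphi_k(st)-\varphi_k(s)\varphi_k(t)\|\to0$ for all $s,t\in\Gamma$, in the operator norm. The group is \emph{matricially stable} if for every such sequence there are unitary representations~$\pi_k$ with $\|\varphi_k(s)-\pi_k(s)\|\to0$ for all~$s$. It is \emph{weakly matricially stable} if there are always finite-dimensional unitary representations $\pi_k,\pi_k'$ with $\|\varphi_k(s)\oplus\pi_k(s)-\pi'_k(s)\|\to0$ for all~$s$.

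Eilers, Shulman and S\o rensen~\cite{ESS} studied matricial stability systematically and proved it, among other cases, for finitely generated virtually free groups. The main general obstruction is due to Dadarlat~\cite{Dad}: an MF group with a $\gamma$-element is not weakly matricially stable if $H^{2k}(\Gamma;\Q)\ne0$ for some $k\ge1$. Bader, Lubotzky, Sauer and Weinberger~\cite{BLSW} applied this to lattices in most semisimple Lie groups, with $\SL_3(\R)$ among the exceptions. Several basic groups are out of reach of this criterion. The groups $\SL_3(\Z)$, $\SL_4(\Z)$ and $\SL_5(\Z)$ have no rational cohomology in positive even degree (see~\cite{Soule,LS}). The mapping class group in genus two and $\Out(F_5)$ are rationally acyclic (see~\cite{Igusa,Ohashi}). As far as we know, it has been open whether these groups are matricially stable.

Here we show that none of them is. We use the method by which Meyer and Nadareishvili~\cite{MNad} prove a Universal Coefficient Theorem for actions of finite groups. They first reduce to generators induced from cyclic subgroups, by a theorem of Arano and Kubota~\cite{AK}, and then split these generators by idempotents in representation rings. For an infinite group, these two steps produce one family of $\K$-theory classes for each conjugacy class of elements of finite order. The family of the unit element gives Dadarlat's obstruction. The other families give new ones.

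Some ingredients of our proofs are known. The decomposition of $\K$-theory that we obtain is a form of the Chern character of Baum and Connes~\cite{BC} and L\"uck~\cite{Lueck}. The idea of building asymptotic representations from a $\gamma$-element and quasidiagonality is due to Kubota~\cite{Kubota} and Dadarlat~\cite{Dad}. For groups with property~(T), we adapt an idea of Becker and Lubotzky~\cite{BL}, who remove one dimension from a representation to disprove stability in the normalised Hilbert--Schmidt norm. We show that an index class allows this to be done in the operator norm. The representation to which we apply it goes back to Wassermann~\cite{Was}.

Our results need the following terms. A countable group is \emph{MF} if it has an asymptotic representation with $\limsup\|\varphi_k(s)-1\|>0$ for all $s\neq1$. It is \emph{maximally almost periodic} if its finite-dimensional unitary representations separate its elements. Residually finite groups have both properties. We recall $\gamma$-elements in Section~\ref{sec:KK}. Finitely generated linear groups are residually finite and have a $\gamma$-element. Let $Z_g$ denote the centraliser of $g\in\Gamma$.

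\begin{theorem}\label{the:main}
Let $\Gamma$ be a countable MF group with a $\gamma$-element. If\/ $\Gamma$ is weakly matricially stable, then
\begin{enumerate}
\item $H^{2k}(Z_g;\Q)=0$ for all $k\ge1$ and all $g\in\Gamma$ of finite order;
\item two elements of finite order are conjugate in~$\Gamma$ whenever they have the same trace in every finite-dimensional unitary representation.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{the:T}
An infinite MF group with a $\gamma$-element and property~\textup{(T)} is not matricially stable.
\end{theorem}

Theorem~\ref{the:T} covers all lattices in connected, linear, simple Lie groups of real rank at least two. Let $\Mod_h$ be the mapping class group of the closed oriented surface of genus~$h$.

\begin{theorem}\label{the:examples}
The following groups are not weakly matricially stable:
\begin{enumerate}
\item $\SL_n(\Z)$ for $n\ge4$;
\item $\GL_n(\Z)$, $\Aut(F_n)$ and $\Out(F_n)$ for $n\ge5$;
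\item $\Mod_h$ for $h\ge2$.
\end{enumerate}
Moreover, $\SL_n(\Z)$ is matricially stable if and only if $n\le2$, and $\Mod_h$ is matricially stable if and only if $h\le1$.
\end{theorem}

Some of these cases, such as $\Mod_h$ for $h\ge3$, already follow from~\cite{Dad}. Theorem~\ref{the:T} enters the proof of Theorem~\ref{the:examples} only for $\SL_3(\Z)$. We do not know whether this group is weakly matricially stable.

\section{Equivariant $\KK$-theory and assembly}\label{sec:KK}

All groups in this section are countable and discrete. The Kasparov category $\KK^\Gamma$ of separable $\Gamma$-$\Cst$-algebras is triangulated and has countable coproducts (see~\cite{MN}). A subcategory is \emph{localising} if it is triangulated and closed under countable coproducts.

\subsection{Dirac morphisms}

For a subgroup $H\subseteq\Gamma$, the induction functor $\Ind_H^\Gamma$ is left adjoint to the restriction functor $\Res^\Gamma_H$, and $\Ind_H^\Gamma\Res^\Gamma_H A\cong\Cont_0(\Gamma/H)\otimes A$. We write $A\rtimes\Gamma$ and $A\rtimes_{\mathrm r}\Gamma$ for the full and reduced crossed products, and $\lambda\colon\Cst(\Gamma)\to\Cred(\Gamma)$ for the regular representation. All these functors are triangulated and preserve countable coproducts.

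A \emph{Dirac morphism} is an element $D\in\KK^\Gamma(P,\C)$ with two properties. First, $\Res^\Gamma_H D$ is invertible for all finite subgroups~$H$. Secondly, $P$ lies in the localising subcategory generated by the objects induced from finite subgroups. It exists and is unique up to isomorphism by~\cite{MN}. We write $D_*\colon\K_*(P\rtimes\Gamma)\to\K_*(\Cst(\Gamma))$ for the induced map.

We say that $\Gamma$ \emph{has a $\gamma$-element} if there is $\eta\in\KK^\Gamma(\C,P)$ with $\eta\circ D=\mathrm{id}_P$. By \cite[Section~8]{MN}, this follows from the existence of a $\gamma$-element in Kasparov's sense. So it holds for discrete subgroups of almost connected Lie groups~\cite{Kas88} and for groups that embed coarsely into Hilbert space~\cite{Tu}. The latter include all countable linear groups~\cite{GHW}.

The reduction to cyclic subgroups rests on the following theorem.

\begin{theorem}[{\cite[Corollary~3.13]{AK}}]\label{the:AK}
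An object of\/ $\KK^H$ for a finite group~$H$ is zero if its restrictions to all cyclic subgroups of~$H$ are zero.
\end{theorem}

\subsection{Assembly for free actions}\label{sec:free}

Let $L$ be a group and let $EL$ be a contractible simplicial complex with a free $L$-action. For $B\in\KK^L$, let
\[
\RK^L_*(EL,B)=\varinjlim\KK^L_*(\Cont_0(Y),B),
\]
where $Y$ runs through the $L$-finite subcomplexes of~$EL$. We use the following standard facts (see \cite[Section~6]{Kas88} and~\cite{MV}).

This is a homological functor of~$B$ that preserves countable coproducts. The skeleton filtration gives a natural, convergent spectral sequence
\begin{equation}\label{eq:ss}
E^2_{p,q}=H_p(L;\K_q(B))\Longrightarrow\RK^L_{p+q}(EL,B).
\end{equation}
There is a natural assembly map $\mu\colon\RK^L_*(EL,B)\to\K_*(B\rtimes L)$. Its composite with the edge map $\K_*(B)\to\RK^L_*(EL,B)$ is induced by the inclusion $B\subseteq B\rtimes L$.

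For $B=\C$, we get the $\K$-homology of the classifying space~$BL$. The map $\mu\colon\K_0(BL)\to\K_0(\Cst(L))$ and the Chern character
\[
\ch\colon\K_0(BL)\otimes\C\xrightarrow{\cong}\bigoplus_{k\ge0}H_{2k}(L;\C)
\]
are natural for all group homomorphisms. A finite-dimensional unitary representation~$\pi$ of~$L$ induces $\pi_*\colon\K_0(\Cst(L))\to\Z$, and $\pi_*\circ\mu$ is the index pairing with a flat bundle of rank $\dim\pi$. The rational Chern character of a flat unitary bundle vanishes in positive degrees. Hence
\begin{equation}\label{eq:flat}
\pi_*\mu(y)=\dim(\pi)\cdot\ch_0(y),
\end{equation}
where $\ch_0(y)$ is the component of $\ch(y)$ in $H_0(L;\C)=\C$. Throughout, maps between $\K$-groups are extended $\C$-linearly without change of notation.

\section{Generators for the Dirac morphism}

The proof of \cite[Theorem~3.1]{MNad} carries over to infinite groups and gives a model for~$P$ that involves only cyclic subgroups.

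\begin{theorem}\label{the:generate}
Let $\Gamma$ be a countable group and $D\in\KK^\Gamma(P,\C)$ its Dirac morphism. Then $P$ belongs to the localising subcategory generated by $\Cont_0(\Gamma/C)$ for the finite cyclic subgroups $C\subseteq\Gamma$.
\end{theorem}

\begin{proof}
Let $\mathfrak I$ be the ideal of all morphisms in $\KK^\Gamma$ that vanish on each finite cyclic subgroup. There are countably many such subgroups. So the joint restriction functor to them has the left adjoint $(A_C)\mapsto\bigoplus_C\Ind_C^\Gamma A_C$. This adjunction defines the comonad $T(A)=\bigoplus_C\Cont_0(\Gamma/C)\otimes A$. Its bar resolution $(T^{k+1}\C)_{k\ge0}$ is an $\mathfrak I$-projective resolution of~$\C$. Each term is a direct sum of algebras $\Cont_0(\Gamma/C_0\times\dotsb\times\Gamma/C_k)$. The stabilisers in these $\Gamma$-sets are finite and cyclic. So each term is a direct sum of the proposed generators.

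The ideal $\mathfrak I$ is compatible with countable coproducts. Let $P'$ be the homotopy colimit of the cellular approximation tower of this resolution. It lies in the localising subcategory generated by the terms of the resolution. By \cite[Proposition~3.18]{MeyII}, there is an exact triangle $P'\to\C\to N\to\Sigma P'$ where $N$ restricts to zero on all finite cyclic subgroups. By Theorem~\ref{the:AK}, $N$ restricts to zero on all finite subgroups. Thus $P'\to\C$ is a Dirac morphism, and $P'\cong P$.
\end{proof}

\begin{corollary}\label{cor:dual}
Let $\Gamma$ have a $\gamma$-element and let $B$ be a separable $\Cst$-algebra. Any homomorphism $h\colon\K_0(P\rtimes\Gamma)\to\K_0(B)$ is of the form $\kappa_*\lambda_*D_*$ for some $\kappa\in\KK(\Cred(\Gamma),B)$.
\end{corollary}

\begin{proof}
For finite~$C$, the full and reduced crossed products of $\Cont_0(\Gamma/C)$ agree and are Morita equivalent to $\Cst(C)$. By Theorem~\ref{the:generate}, $P\rtimes\Gamma$ is therefore in the bootstrap class, and $\lambda_P\colon P\rtimes\Gamma\to P\rtimes_{\mathrm r}\Gamma$ is a $\KK$-equivalence. The Universal Coefficient Theorem~\cite{RS} lifts~$h$ to $\kappa_0\in\KK(P\rtimes\Gamma,B)$. Put $\kappa=\kappa_0\circ\lambda_P^{-1}\circ(\eta\rtimes_{\mathrm r}\Gamma)$. Then $\kappa\circ\lambda\circ(D\rtimes\Gamma)=\kappa_0$ because $\lambda\circ(D\rtimes\Gamma)=(D\rtimes_{\mathrm r}\Gamma)\circ\lambda_P$ and $\eta\circ D=\mathrm{id}_P$.
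\end{proof}

\begin{corollary}\label{cor:index}
If\/ $\Gamma$ has a $\gamma$-element, there is $\kappa\in\KK(\Cred(\Gamma),\C)$ with $\kappa_*[1]=1$.
\end{corollary}

\begin{proof}
Since $D$ is invertible in~$\KK$, the class $1\in\K_0(\C)$ lifts to $\K_0(P)$. The image $x\in\K_0(P\rtimes\Gamma)$ of this lift satisfies $D_*x=[1]$. Apply Corollary~\ref{cor:dual} to the composite of~$D_*$ with the map induced by the trivial representation.
\end{proof}

\section{Localisation at elements of finite order}

Let $g\in\Gamma$ have finite order~$|g|$, and let $C_g$ be the subgroup that it generates. We identify the representation ring $R(C_g)$ with $\K_0(\Cst(C_g))$, so that a character~$\chi$ corresponds to the projection~$p_\chi$ onto the $\chi$-isotypical part. The splitting in \cite[Section~5]{MNad} uses the idempotent in $R(C_g)[1/|g|]$ whose character is the characteristic function of the set of generators of~$C_g$. With complex coefficients, it is a sum of one idempotent for each generator. The one for~$g$ is
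\[
\theta_g=\frac1{|g|}\sum_{\chi\in\widehat{C_g}}\overline{\chi(g)}\,\chi\in R(C_g)\otimes\C.
\]
Its character is the characteristic function of~$\{g\}$. Hence it restricts to zero on proper subgroups of~$C_g$. If $C\supseteq C_g$ is finite and cyclic, then the character of $\Ind_{C_g}^C\theta_g$ is $[C:C_g]$ times the characteristic function of~$\{g\}$.

Let $A\in\KK^\Gamma$. The centraliser~$Z_g$ acts on $A\rtimes C_g$, through its action on~$A$ and trivially on~$C_g$. This action commutes with the dual action of~$\widehat{C_g}$. So $R(C_g)=\Z[\widehat{C_g}]$ acts on $\RK^{Z_g}_*(EZ_g,A\rtimes C_g)$ and on the spectral sequence~\eqref{eq:ss} for it. We normalise the dual action so that it gives the usual $R(C_g)$-module structure on $\K_*(A\rtimes C_g)$. Let
\[
F^g_*(A)=\theta_g\cdot\bigl(\RK^{Z_g}_*(EZ_g,A\rtimes C_g)\otimes\C\bigr).
\]
The multiplication map $m_g\colon Z_g\times C_g\to\Gamma$ is a group homomorphism. It induces a $^*$-homomorphism $(A\rtimes C_g)\rtimes Z_g\to A\rtimes\Gamma$. The composites $(m_g)_*\circ\mu$ combine to a map
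\[
\beta_A\colon\bigoplus_{(g)}F^g_*(A)\to\K_*(A\rtimes\Gamma)\otimes\C.
\]
Here and below, $(g)$ runs through representatives for the conjugacy classes of elements of finite order.

\begin{theorem}\label{the:split}
The map $\beta_P$ is an isomorphism.
\end{theorem}

\begin{proof}
Both sides are homological functors on $\KK^\Gamma$ that preserve countable coproducts. The map~$\beta_A$ commutes with suspensions and is natural for equivariant $^*$-homomorphisms. So it is natural on $\KK^\Gamma$ by the universal property of this category. Hence the objects~$A$ for which $\beta_A$ is invertible form a localising subcategory. By Theorem~\ref{the:generate}, it suffices to treat $A=\Cont_0(\Gamma/C)$ for a finite cyclic subgroup~$C$. Then the target of~$\beta_A$ is $R(C)\otimes\C$, in even degree.

The group $\K_*(A\rtimes C_g)$ is concentrated in even degree. It is the direct sum, over the $C_g$-orbits in $\Gamma/C$, of the representation rings of the stabilisers. The idempotent~$\theta_g$ kills each summand whose stabiliser is a proper subgroup. For each fixed point, it cuts out the line $\C\theta_g$. Thus
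\[
\theta_g\cdot\bigl(\K_0(A\rtimes C_g)\otimes\C\bigr)\cong\C[(\Gamma/C)^g]
\]
as a $Z_g$-module. This is a permutation module with finite stabilisers, so its homology vanishes in positive degrees. By~\eqref{eq:ss}, $F^g_1(A)=0$, and the edge map identifies $F^g_0(A)$ with $\C[Z_g\backslash(\Gamma/C)^g]$.

Since $C$ is abelian, $tC\mapsto t^{-1}gt$ is a well-defined map $(\Gamma/C)^g\to C$. It induces a bijection from $Z_g\backslash(\Gamma/C)^g$ onto the set of elements of~$C$ that are conjugate to~$g$ in~$\Gamma$. So the domain of~$\beta_A$ has a basis indexed by the elements $c\in C$.

On the image of the edge map, $\beta_A$ is induced by the inclusion $A\rtimes C_g\subseteq A\rtimes\Gamma$. Let $c=t^{-1}gt$. Conjugation by~$t^{-1}$ moves the summand $\Cst(C_g)$ at the point~$tC$ to the subalgebra $\Cst(C_c)$ of the full corner $\Cst(C)\subseteq A\rtimes\Gamma$. Therefore, $\beta_A$ maps the basis vector for~$c$ to $\Ind_{C_c}^C\theta_c$. These elements form a basis of $R(C)\otimes\C$, as their characters show.
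\end{proof}

For $z\in H_{2k}(Z_g;\C)$, we define
\[
[g,z]=(m_g)_*\bigl(\mu(\ch^{-1}z)\otimes\theta_g\bigr)\in\K_0(\Cst(\Gamma))\otimes\C.
\]

\begin{corollary}\label{cor:chern}
There is an isomorphism
\[
\iota\colon\bigoplus_{(g)}\bigoplus_{k\ge0}H_{2k}(Z_g;\C)\to\K_0(P\rtimes\Gamma)\otimes\C
\]
with $D_*\iota(z)=[g,z]$ for $z\in H_{2k}(Z_g;\C)$.
\end{corollary}

\begin{proof}
The Dirac morphism induces isomorphisms $\K_*(P\rtimes C_g)\cong\K_*(\Cst(C_g))$. By~\eqref{eq:ss}, it induces isomorphisms $F^g_*(P)\cong F^g_*(\C)$. The group~$Z_g$ acts trivially on $\Cst(C_g)=\bigoplus_\chi\C p_\chi$. So $F^g_0(\C)=\K_0(BZ_g)\otimes\C\theta_g$, and $\beta_\C$ maps $\ch^{-1}(z)\otimes\theta_g$ to $[g,z]$. Now use Theorem~\ref{the:split} and the naturality of~$\beta$.
\end{proof}

\begin{lemma}\label{lem:classes}
Let $g\in\Gamma$ have finite order and let $z\in H_{2k}(Z_g;\C)$.
\begin{enumerate}
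\item Let $\pi$ be a finite-dimensional unitary representation of\/~$\Gamma$. If $k\ge1$, then $\pi_*[g,z]=0$. For $1\in H_0(Z_g;\C)$, we have $\pi_*[g,1]=\overline{\Tr\pi(g)}/|g|$.
\item If a homomorphism $f\colon\Gamma\to\Gamma'$ is injective on~$C_g$, then $f_*[g,z]=[f(g),f_*z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\chi$-isotypical subspace for~$C_g$ in~$\pi$ carries a representation~$\pi_\chi$ of~$Z_g$. By~\eqref{eq:flat},
\[
\pi_*[g,z]=\frac1{|g|}\sum_\chi\overline{\chi(g)}\,(\pi_\chi)_*\mu(\ch^{-1}z)
=\frac{\ch_0(\ch^{-1}z)}{|g|}\sum_\chi\overline{\chi(g)}\dim\pi_\chi.
\]
This gives~(1). For~(2), note that $f\circ m_g=m_{f(g)}\circ(f\times f)$ and that $f$ carries~$\theta_g$ to~$\theta_{f(g)}$. The claim follows because $\mu$ and~$\ch$ are natural.
\end{proof}

\section{Asymptotic representations}

\subsection{The induced map on $\K$-theory}

An asymptotic representation $\varphi=(\varphi_k)$ defines a $^*$-homomorphism from $\Cst(\Gamma)$ to $\prod\Mat_{d_k}/\bigoplus\Mat_{d_k}$. Projections and unitaries in this quotient and in its matrix algebras lift. Taking the ranks of lifted projections gives a linear map
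\[
\varphi_\sharp\colon\K_0(\Cst(\Gamma))\otimes\C\to\prod_k\C\Big/\bigoplus_k\C.
\]
It depends only on the $^*$-homomorphism, is additive for direct sums, and satisfies $(\varphi\circ f)_\sharp=\varphi_\sharp\circ f_*$ for a group homomorphism~$f$. Conversely, any $^*$-homomorphism from $\Cst(\Gamma)$ to such a quotient comes from an asymptotic representation on suitable subspaces. To see this, lift the image of~$1$ to a sequence of projections and lift the group elements to unitaries in the corners.

We call $\xi\in\K_0(\Cst(\Gamma))\otimes\C$ \emph{invisible} if $\pi_*\xi=0$ for all finite-dimensional unitary representations~$\pi$.

\begin{lemma}\label{lem:invisible}
Let $\Gamma$ be weakly matricially stable. Then $\varphi_\sharp(\xi)=0$ for all asymptotic representations~$\varphi$ and all invisible~$\xi$. If\/ $\Gamma$ is also MF, then it is maximally almost periodic.
\end{lemma}

\begin{proof}
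Choose $\pi_k,\pi'_k$ as in the definition of weak stability. Then $\varphi_\sharp+\pi_\sharp=\pi'_\sharp$, and both $\pi_\sharp$ and $\pi'_\sharp$ vanish on~$\xi$. If $\limsup\|\varphi_k(s)-1\|>0$, then $\pi'_k(s)\neq1$ for some~$k$.
\end{proof}

\subsection{Construction from $\K$-homology classes}\label{sec:construct}

In this subsection, $\Gamma$ is countable, infinite and maximally almost periodic. So it is a dense subgroup of an infinite compact metrisable group~$\overline\Gamma$. Let $(\sigma_j,\Hil_j)$ for $j\ge1$ be the irreducible representations of~$\overline\Gamma$, each listed once, with $\sigma_1$ trivial. Their restrictions to~$\Gamma$ are irreducible and pairwise inequivalent. Let
\[
\Pi=\bigoplus_{j\ge1}\sigma_j,\qquad\Hil=\bigoplus_{j\ge1}\Hil_j.
\]
Let $e_k$ be the projection onto $\Hil_1\oplus\dotsb\oplus\Hil_k$, and let $d_k$ be its rank.

\begin{lemma}\label{lem:tail}
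If $a\in\Cst(\Gamma)$ and $\Pi(a)$ is compact, then $\lambda(a)=0$.
\end{lemma}

\begin{proof}
Let $\tr_j$ be the normalised character of~$\sigma_j$ and let $\tau=\sum_j2^{-j}\tr_j$. If $|\tau(x)|=1$ for $x\in\overline\Gamma$, then $\tr_j(x)=\tr_1(x)=1$ for all~$j$, and so $x=1$. Thus the powers~$\tau^i$ converge pointwise to the characteristic function of~$\{1\}$. As states on $\Cst(\Gamma)$, they converge weakly to the canonical trace~$\tau_\Gamma$.

Each power is a convex combination $\tau^i=\sum_jw_{ij}\tr_j$, where
\[
w_{ij}=(\dim\sigma_j)^2\int_{\overline\Gamma}\tau(x)^i\,\overline{\tr_j(x)}\,\mathrm dx.
\]
Haar measure has no atoms, so $w_{ij}\to0$ for $i\to\infty$ by dominated convergence. If $\Pi(a)$ is compact, then $\|\sigma_j(a)\|\to0$. Hence
\[
\tau_\Gamma(a^*a)\le\limsup_i\sum_jw_{ij}\|\sigma_j(a)\|^2=0.
\]
The canonical trace is faithful on $\Cred(\Gamma)$.
\end{proof}

Let $B$ be either $\C$ or the universal UHF algebra~$\UHF$, which has $\K_0(\UHF)=\Q$. We describe Kasparov cycles for $\KK(A,B)$ with unital~$A$ as triples $(\rho_0,\rho_1,F)$. Here $\rho_0,\rho_1$ are unital representations on countably generated Hilbert $B$-modules, and $F$ is a unitary intertwiner modulo compact operators. Composing such operators adds their classes. We write $\rho\sim\rho'$ if there is a unitary that intertwines $\rho$ and~$\rho'$ modulo compact operators.

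We need two absorption theorems for a separable unital $\Cst$-algebra~$A$ with a unital representation~$\pi$ on a separable Hilbert space.
\begin{itemize}
\item If another such representation~$\rho$ vanishes on all~$a$ for which $\pi(a)$ is compact, then $\pi\oplus\rho\sim\pi$ (Voiculescu~\cite{Voi76}).
\item If $\pi(a)$ is compact only for $a=0$, then $(\pi\otimes1_B)\oplus\rho\sim\pi\otimes1_B$ for every unital representation~$\rho$ on $\ell^2\otimes B$ (Kasparov~\cite{Kas80}; this uses that $B$ is nuclear).
\end{itemize}

\begin{lemma}\label{lem:cycle}
Let $\kappa\in\KK(\Cred(\Gamma),B)$. Then $\kappa\circ\lambda\in\KK(\Cst(\Gamma),B)$ is represented by a cycle of the form $(\Pi\otimes1_B,\Pi\otimes1_B,T)$.
\end{lemma}

\begin{proof}
Represent $\kappa$ by $(\rho_0,\rho_1,F)$. Add the degenerate cycle given by infinitely many copies of $\rho_0\oplus\rho_1\oplus(\lambda\otimes1_B)$. We may then assume that $\rho_0=\rho_1=\rho$ acts on $\ell^2\otimes B$.

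Let $\lambda^\infty$ be the sum of infinitely many copies of~$\lambda$. Kasparov's theorem for $\Cred(\Gamma)$ gives $(\lambda^\infty\otimes1_B)\oplus\rho\sim\lambda^\infty\otimes1_B$. Voiculescu's theorem and Lemma~\ref{lem:tail} give $\Pi\oplus\lambda^\infty\sim\Pi$. Hence some unitary~$U$ implements $(\Pi\otimes1_B)\oplus\rho\sim\Pi\otimes1_B$. Put $T=U(1\oplus F)U^*$. The classes of the cycles defined by $U$ and~$U^*$ are opposite. So $T$ has the same class as $1\oplus F$, which is $\kappa\circ\lambda$.
\end{proof}

\begin{proposition}\label{pro:detect}
Let $\Gamma$ be a countable, infinite, maximally almost periodic group with a $\gamma$-element. Let $x\in\K_0(P\rtimes\Gamma)\otimes\C$ be nonzero and assume that $\xi=D_*x$ is invisible. Then there is an asymptotic representation~$\varphi$ of\/~$\Gamma$ with $\varphi_\sharp(\xi)\neq0$.
\end{proposition}

\begin{proof}
There is a homomorphism $\K_0(P\rtimes\Gamma)\to\Q$ whose $\C$-linear extension does not vanish on~$x$. So Corollary~\ref{cor:dual} gives $\kappa\in\KK(\Cred(\Gamma),\UHF)$ with $\kappa_*\lambda_*\xi\neq0$.

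Take $T$ as in Lemma~\ref{lem:cycle}, with $\|T\|\le1$. Dilate it to a unitary~$W$ on $(\Hil\oplus\Hil)\otimes\UHF$ that is equal to $T\oplus T^*$ modulo compact operators. Let
\[
\rho_0=(\Pi\otimes1)\oplus0,\qquad\rho_1=W^*\rho_0W.
\]
Then $\rho_1(a)-\rho_0(a)$ is compact for all $a\in\Cst(\Gamma)$. The pair $(\rho_1,\rho_0)$ represents $\pm\kappa\circ\lambda$ in Cuntz's picture of $\KK$-theory (see \cite[Section~17.6]{Bla}). Replacing $\kappa$ by~$-\kappa$ if necessary, we may assume that $\kappa_*\lambda_*[p]$ is the difference class $[\rho_1(p),\rho_0(p)]\in\K_0(\UHF)$ for each projection~$p$ in a matrix algebra over $\Cst(\Gamma)$.

The projections $q_k=(e_k\oplus e_k)\otimes1$ commute with~$\rho_0$ and form an approximate unit for the compact operators. Hence $\|[q_k,\rho_1(a)]\|\to0$ for all~$a$. So the completely positive contractions
\[
\psi_k\colon\Cst(\Gamma)\to\Mat_{2d_k}(\UHF),\qquad a\mapsto q_k\rho_1(a)q_k,
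\]
are asymptotically multiplicative.

Fix $p$ as above and let $\Delta=\rho_1(p)-\rho_0(p)$. For large~$k$, there are projections~$p_k$ in matrix algebras over~$\UHF$ with $\|p_k-\psi_k(p)\|\to0$. We have
\[
\rho_1(p)-\bigl(\psi_k(p)+(1-q_k)\rho_0(p)\bigr)=\Delta-q_k\Delta q_k\to0.
\]
So $\rho_1(p)$ differs from the projection $p_k+(1-q_k)\rho_0(p)$ by a compact operator of small norm. This does not change the difference class. For large~$k$, we get
\begin{equation}\label{eq:rank}
[p_k]=(\sigma_1\oplus\dotsb\oplus\sigma_k)_*[p]+\kappa_*\lambda_*[p]\quad\text{in }\K_0(\UHF)=\Q.
\end{equation}

Choose conditional expectations~$E_k$ from~$\UHF$ onto unital matrix subalgebras $\Mat_{N_k}$ such that $\|(\mathrm{id}\otimes E_k)\psi_k(a)-\psi_k(a)\|\to0$ for all~$a$. This is possible because $\Cst(\Gamma)$ is separable. The maps $(\mathrm{id}\otimes E_k)\psi_k$ define a $^*$-homomorphism to $\prod\Mat_{2d_kN_k}/\bigoplus\Mat_{2d_kN_k}$ and thus an asymptotic representation~$\varphi$. A projection of rank~$r$ over $\Mat_{N_k}$ has the class $r/N_k$ in $\K_0(\UHF)$. So $\varphi_\sharp[p]$ is the class of the sequence obtained by multiplying~\eqref{eq:rank} by~$N_k$. Since $\xi$ is invisible, linearity shows that $\varphi_\sharp(\xi)$ is the class of the sequence $(N_k\cdot\kappa_*\lambda_*\xi)_k$. This is nonzero.
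\end{proof}

\section{Obstructions to stability}

We prove the first part of Theorem~\ref{the:main} in a relative form. Its hypotheses concern only the target of a homomorphism. So we may treat automorphism groups and mapping class groups through their actions on homology.

\begin{theorem}\label{the:relative}
Let $f\colon\Lambda\to\Gamma$ be a homomorphism between countable groups, where $\Gamma$ is maximally almost periodic and has a $\gamma$-element. Let $g\in\Lambda$ have finite order and let $f$ be injective on~$C_g$. If
\[
f_*\colon H_{2k}(Z_g;\Q)\to H_{2k}(Z_{f(g)};\Q)
\]
is nonzero for some $k\ge1$, then $\Lambda$ is not weakly matricially stable.
\end{theorem}

\begin{proof}
The hypothesis forces $\Gamma$ to be infinite. Choose $z$ with $f_*z\neq0$. By Lemma~\ref{lem:classes}, the classes $[g,z]$ and $f_*[g,z]=[f(g),f_*z]$ are invisible. By Corollary~\ref{cor:chern}, the latter is the image under~$D_*$ of a nonzero element. Proposition~\ref{pro:detect} gives an asymptotic representation~$\varphi$ of~$\Gamma$ with
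\[
(\varphi\circ f)_\sharp[g,z]=\varphi_\sharp[f(g),f_*z]\neq0.
\]
Now apply Lemma~\ref{lem:invisible} to~$\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Both claims are clear for finite groups, so let $\Gamma$ be infinite. It is maximally almost periodic by Lemma~\ref{lem:invisible}. Theorem~\ref{the:relative} for the identity map gives $H_{2k}(Z_g;\Q)=0$ for $k\ge1$, and this is equivalent to~(1).

Let $g$ and~$g'$ be nonconjugate elements of finite order with the same trace in all finite-dimensional unitary representations. Then $|g|\cdot[g,1]-|g'|\cdot[g',1]$ is invisible by Lemma~\ref{lem:classes}. By Corollary~\ref{cor:chern}, it is the image under~$D_*$ of a nonzero element. So Proposition~\ref{pro:detect} contradicts Lemma~\ref{lem:invisible}. This proves~(2).
\end{proof}

For groups with property~(T), the class of the unit in $\K_0(\Cst(\Gamma))$ already obstructs matricial stability, although it is not invisible.

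\begin{proof}[Proof of Theorem~\ref{the:T}]
Assume that $\Gamma$ is matricially stable. Then it is maximally almost periodic by Lemma~\ref{lem:invisible}, and we may use the notation of Section~\ref{sec:construct}. By Corollary~\ref{cor:index} and Lemma~\ref{lem:cycle}, there is an essentially unitary operator on~$\Hil$ of index~$\pm1$ that commutes with~$\Pi$ modulo compact operators. This operator or its adjoint is a compact perturbation of an isometry~$V$ with one-dimensional cokernel. Let $\rho(a)=V\Pi(a)V^*$. Then $\rho(a)-\Pi(a)$ is compact for all~$a$, and $1-\rho(1)$ is a projection of rank one.

As before, the maps $\psi_k(a)=e_k\rho(a)e_k$ are asymptotically multiplicative. For large~$k$, the operator $\psi_k(1)$ is close to a projection onto a subspace $L_k\subseteq e_k\Hil$ of dimension $d_k-1$. So we get an asymptotic representation on the spaces~$L_k$. Stability gives unitary representations~$\pi_k$ on~$L_k$ with
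\begin{equation}\label{eq:close}
\|\pi_k(s)-\psi_k(s)\|\to0\qquad\text{for all }s\in\Gamma.
\end{equation}
Here we extend $\pi_k(s)$ by zero to an operator on~$\Hil$.

Let $(S,\varepsilon)$ be a Kazhdan pair with $S$ finite, $1\in S$ and $\varepsilon\le1$. We claim that $\pi_k$ contains~$\sigma_j$ if there is an isometry $J\colon\Hil_j\to\Hil$ with
\begin{equation}\label{eq:intertwine}
\|\pi_k(s)J-J\sigma_j(s)\|\le\varepsilon/4\qquad\text{for all }s\in S.
\end{equation}
Indeed, $J'=\pi_k(1)J$ maps~$\Hil_j$ to~$L_k$ and satisfies $\|J'-J\|\le1/4$. So its Hilbert--Schmidt norm, normalised by $\dim\Hil_j$, is at least~$3/4$. The same norm of $\pi_k(s)J'\sigma_j(s)^{-1}-J'$ is at most $\varepsilon/4$ for $s\in S$. Property~(T) gives a nonzero intertwiner from~$\sigma_j$ to~$\pi_k$. Since $\sigma_j$ is irreducible, the claim follows.

By compactness, there is~$j_0$ such that $\rho(s)-\Pi(s)$ has norm at most $\varepsilon/8$ on~$\Hil_j$ for all $j>j_0$ and $s\in S$. For $j_0<j\le k$, let $J$ be the inclusion of~$\Hil_j$. Then
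\[
\psi_k(s)J-J\sigma_j(s)=e_k\bigl(\rho(s)-\Pi(s)\bigr)J.
\]
By~\eqref{eq:close}, the estimate~\eqref{eq:intertwine} holds for all these~$j$ at once if $k$ is large.

For each of the finitely many $j\le j_0$, let $J=V|_{\Hil_j}$. Then $\psi_k(s)J$ converges in norm to $\rho(s)J=J\sigma_j(s)$. So~\eqref{eq:intertwine} holds for large~$k$ in this case as well.

Thus, for large~$k$, the representation~$\pi_k$ contains the pairwise inequivalent irreducible representations $\sigma_1,\dotsc,\sigma_k$. This is impossible because their dimensions add up to~$d_k$ and $\dim L_k=d_k-1$.
\end{proof}

To apply Theorem~\ref{the:relative}, we exhibit tori in centralisers. For commuting elements $a,b$ of a group~$L$, let $a\wedge b\in H_2(L;\Q)$ be the image of the fundamental class of~$\Z^2$ under the homomorphism that they define. The target group will always be a subgroup of some $\GL_n(\Z)$. Such a group is residually finite and discrete in $\GL_n(\R)$, so it satisfies the hypotheses of Theorem~\ref{the:relative}.

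\begin{example}\label{exa:three}
Let $n\ge5$, $\omega=\mathrm e^{2\pi\mathrm i/3}$, $\mathcal O=\Z[\omega]$ and $\mathfrak p=(1-\omega)\mathcal O$. Let $g$ generate a group~$C$ of order~$3$. Let it act on
\[
M=\Z[C]\oplus\mathcal O\oplus\Z^{n-5}\cong\Z^n
\]
by translation, by~$\omega$ and trivially on the three summands. For $w\in\mathcal O$, let $u_w$ be the automorphism of~$M$ that maps $g^i\in\Z[C]$ to $g^i+\omega^iw$ and fixes the other two summands. These automorphisms commute with each other and with~$g$. We claim that $u_1\wedge u_\omega\neq0$ in the homology of the centraliser~$Z_g$ in $\GL_n(\Z)$.

The kernel~$M'$ of $1+g+g^2$ is a free $\mathcal O$-module with the basis $v_1=1\in\mathcal O$, $v_2=1-g\in\Z[C]$. The group~$Z_g$ acts $\mathcal O$-linearly on~$M'$. It preserves the submodule $(1-g)M=\mathfrak pv_1\oplus\mathcal Ov_2$. So it maps to the stabiliser $\Delta\subseteq\GL_2(\mathcal O)$ of this submodule, which has finite index. The image of~$u_w$ is
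\[
\begin{pmatrix}1&(1-\omega)w\\0&1\end{pmatrix}.
\]

The group~$\Delta$ acts properly on hyperbolic $3$-space, preserving the orientation, with finite covolume. Truncating the cusps of the quotient gives a compact, connected, oriented $3$-orbifold~$X$ with $H_*(X;\Q)\cong H_*(\Delta;\Q)$. The lines through $v_1$ and~$v_2$ give different cusps because $v_2$ lies in the invariant submodule and no unit multiple of~$v_1$ does. So $\partial X$ has at least two components.

Since $X$ is a rational homology manifold with boundary, the kernel of the map $H_2(\partial X;\Q)\to H_2(X;\Q)$ is spanned by the sum of the fundamental classes of all boundary components. Hence the class of a single component is nonzero in $H_2(X;\Q)$. The images of $u_1$ and~$u_\omega$ generate a lattice of translations that fix the cusp of~$v_1$. So $u_1\wedge u_\omega$ maps to a nonzero multiple of the class of that component. This proves the claim.

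All three elements lift to $\Aut(F_n)$. Present $F_n$ with generators $x_i,w_i$ for $i\in\Z/3$ and $y_1,\dotsc,y_{n-5}$, and the single relation $w_0w_1w_2=1$. Identify its abelianisation with~$M$ by $x_i\mapsto g^i$ and $w_i\mapsto\omega^i$, with the~$y_j$ as a basis of~$\Z^{n-5}$. Define automorphisms by
\[
\tilde g\colon x_i\mapsto x_{i+1},\ w_i\mapsto w_{i+1},\qquad
a\colon x_i\mapsto x_iw_i,\qquad
b\colon x_i\mapsto w_{i+1}x_i,
\]
where all other generators are fixed. They commute, $\tilde g$ has order~$3$, and they induce $g$, $u_1$ and~$u_\omega$ on~$M$.
\end{example}

\begin{example}\label{exa:two}
Let $g\in\SL_4(\Z)$ exchange the two summands of $\Z^2\oplus\Z^2$. A matrix that commutes with~$g$ has the form $\bigl(\begin{smallmatrix}X&Y\\Y&X\end{smallmatrix}\bigr)$. We record it by the pair $(A,B)=(X+Y,X-Y)$. Then $A\equiv B\bmod2$, and the determinant is $\det A\cdot\det B$. Let $\Gamma(2)\subseteq\SL_2(\Z)$ be the principal congruence subgroup of level~$2$. The centraliser of~$g$ in $\SL_4(\Z)$ is
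\[
Z_g=\{(A,B)\in\GL_2(\Z)^2\mid A^{-1}B\in\Gamma(2)\}.
\]
Let $u=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$. We claim that $(u^2,1)\wedge(1,u^2)\ne0$ in $H_2(Z_g;\Q)$.

The group $\Gamma(2)$ is the product of $\{\pm1\}$ and the free group on $u^2$ and its transpose. So $v=[u^2]$ is nonzero in $E=H_1(\Gamma(2);\Q)$, and $H_2(\Gamma(2)^2;\Q)=E\otimes E$. The subgroup $\Gamma(2)^2$ is normal in~$Z_g$. The quotient is the finite group $\GL_2(\Z)/\Gamma(2)$, acting diagonally on $E\otimes E$. The space of coinvariants for this action is $H_2(Z_g;\Q)$. An invariant positive definite form on~$E$ defines a functional on the coinvariants that does not vanish on $v\otimes v$. This proves the claim.

This torus also occurs in~$\Mod_2$. Take a disc with two holes that are exchanged by the rotation through~$\pi$. Call its inner boundary curves $\alpha_1,\alpha_2$ and its outer boundary curve~$\delta$, all with the boundary orientation. Its double is a closed surface of genus two, and the rotation extends to an orientation-preserving involution~$\tilde g$. Let $\beta_1$ be the double of the radial segment from~$\alpha_1$ to~$\delta$, and let $\beta_2=\tilde g\beta_1$.

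Then $\alpha_1,\beta_1,\alpha_2,\beta_2$ is a symplectic basis of the first homology. In this basis, $\tilde g$ acts by~$g$, and $[\delta]=-[\alpha_1]-[\alpha_2]$. We orient~$\beta_1$ so that the Dehn twist~$T_{\alpha_1}$ maps $[\beta_1]$ to $[\beta_1]+[\alpha_1]$. The elements $a=T_{\alpha_1}T_{\alpha_2}$ and $b=T_\delta$ commute with each other and with~$\tilde g$. For~$a$, we find $X=u$ and $Y=0$, which gives the pair $(u,u)$. For~$b$, we find $X=u$ and $Y=u-1$, which gives the pair $(u^2,1)$. So $b$ and $a^2b^{-1}$ lift $(u^2,1)$ and $(1,u^2)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{the:examples}]
Let $n\ge5$. The groups $\SL_n(\Z)$, $\GL_n(\Z)$, $\Aut(F_n)$ and $\Out(F_n)$ all map to $\GL_n(\Z)$. Each contains commuting lifts of the three elements in Example~\ref{exa:three}, with the lift of~$g$ of order~$3$. So Theorem~\ref{the:relative} applies with $k=1$. It applies in the same way to $\SL_4(\Z)$ and to the homomorphism $\Mod_2\to\SL_4(\Z)$ by Example~\ref{exa:two}.

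For $h\ge3$, there are surface bundles over surfaces with fibre of genus~$h$ and nonzero signature, and the signature is computed by a class in $H^2(\Sp_{2h}(\Z);\Q)$ (see~\cite{WMeyer}). So Theorem~\ref{the:relative} applies to $\Mod_h\to\Sp_{2h}(\Z)$ with $g=1$. This proves (1)--(3).

The group $\SL_3(\Z)$ is infinite and linear and has property~(T) (see~\cite{BHV}). So it is not matricially stable by Theorem~\ref{the:T}. The remaining groups are trivial or isomorphic to the virtually free group $\SL_2(\Z)$. They are matricially stable by~\cite{ESS}.
\end{proof}

\begin{remark}
The two conditions in Theorem~\ref{the:main} exhaust the obstructions that come from invisible classes in the image of~$D_*$. If~(1) holds, then every class in this image is a finite sum $\sum c_g[g,1]$ by Corollary~\ref{cor:chern}. The characters of finite-dimensional unitary representations span a unital algebra of class functions. If~(2) holds, then this algebra separates the conjugacy classes of elements of finite order. So it restricts onto all functions on any finite set of such classes. By Lemma~\ref{lem:classes}, the sum is then invisible only if all~$c_g$ vanish.

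We do not claim that the two conditions imply weak matricial stability, since torsion classes and classes outside the image of~$D_*$ may give further obstructions. We also leave open whether $\Aut(F_2)$, $\Aut(F_3)$ and $\Out(F_3)$ are matricially stable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} Y.~Arano and Y.~Kubota, \emph{A categorical perspective on the Atiyah--Segal completion theorem in KK-theory}, J. Noncommut. Geom. \textbf{12} (2018).

\bibitem{BLSW} U.~Bader, A.~Lubotzky, R.~Sauer and S.~Weinberger, \emph{Stability and instability of lattices in semisimple groups}, J. Anal. Math. \textbf{151} (2023).

\bibitem{BC} P.~Baum and A.~Connes, \emph{Chern character for discrete groups}, in: A f\^ete of topology, Academic Press, 1988.

\bibitem{BL} O.~Becker and A.~Lubotzky, \emph{Group stability and property~(T)}, J. Funct. Anal. \textbf{278} (2020).

\bibitem{BHV} B.~Bekka, P.~de~la Harpe and A.~Valette, \emph{Kazhdan's property~(T)}, Cambridge University Press, 2008.

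\bibitem{Bla} B.~Blackadar, \emph{K-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{Dad} M.~Dadarlat, \emph{Obstructions to matricial stability of discrete groups and almost flat K-theory}, Adv. Math. \textbf{384} (2021).

\bibitem{ESS} S.~Eilers, T.~Shulman and A.~P.~W. S\o rensen, \emph{$\Cst$-stability of discrete groups}, Adv. Math. \textbf{373} (2020).

\bibitem{EL} R.~Exel and T.~Loring, \emph{Almost commuting unitary matrices}, Proc. Amer. Math. Soc. \textbf{106} (1989).

\bibitem{GHW} E.~Guentner, N.~Higson and S.~Weinberger, \emph{The Novikov conjecture for linear groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{101} (2005).

\bibitem{Igusa} J.~Igusa, \emph{Arithmetic variety of moduli for genus two}, Ann. of Math. \textbf{72} (1960).

\bibitem{Kas80} G.~G. Kasparov, \emph{Hilbert $\Cst$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory \textbf{4} (1980).

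\bibitem{Kas88} G.~G. Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988).

\bibitem{Kubota} Y.~Kubota, \emph{The relative Mishchenko--Fomenko higher index and almost flat bundles II: almost flat index pairing}, J. Noncommut. Geom. \textbf{16} (2022).

\bibitem{LS} R.~Lee and R.~H. Szczarba, \emph{On the torsion in $K_4(\Z)$ and $K_5(\Z)$}, Duke Math. J. \textbf{45} (1978).

\bibitem{Lueck} W.~L\"uck, \emph{Chern characters for proper equivariant homology theories and applications to K- and L-theory}, J. Reine Angew. Math. \textbf{543} (2002).

\bibitem{MeyII} R.~Meyer, \emph{Homological algebra in bivariant K-theory and other triangulated categories.~II}, Tbil. Math. J. \textbf{1} (2008).

\bibitem{MNad} R.~Meyer and G.~Nadareishvili, \emph{A universal coefficient theorem for actions of finite groups on $\Cst$-algebras}, arXiv preprint, 2024.

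\bibitem{MN} R.~Meyer and R.~Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology \textbf{45} (2006).

\bibitem{WMeyer} W.~Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math. Ann. \textbf{201} (1973).

\bibitem{MV} G.~Mislin and A.~Valette, \emph{Proper group actions and the Baum--Connes conjecture}, Birkh\"auser, 2003.

\bibitem{Ohashi} R.~Ohashi, \emph{The rational homology group of $\Out(F_n)$ for $n\le6$}, Experiment. Math. \textbf{17} (2008).

\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. \textbf{55} (1987).

\bibitem{Soule} C.~Soul\'e, \emph{The cohomology of $\SL_3(\Z)$}, Topology \textbf{17} (1978).

\bibitem{Tu} J.-L. Tu, \emph{The gamma element for groups which admit a uniform embedding into Hilbert space}, in: Recent advances in operator theory, operator algebras, and their applications, Oper. Theory Adv. Appl. \textbf{153}, Birkh\"auser, 2005.

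\bibitem{Voi76} D.~Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976).

\bibitem{Voi83} D.~Voiculescu, \emph{Asymptotically commuting finite rank unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) \textbf{45} (1983).

\bibitem{Was} S.~Wassermann, \emph{$\Cst$-algebras associated with groups with Kazhdan's property~T}, Ann. of Math. \textbf{134} (1991).

\end{thebibliography}

\end{document}
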